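\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cX}{{\cal X}}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

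\begin{document}
\title{The sharp rate of convergence to Sine$_\beta$ for one-dimensional
Schr\"odinger operators with random decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kotani and Nakano proved that the rescaled eigenvalues of a Schr\"odinger
operator on $[0,L]$, whose random potential decays like $t^{-1/2}$, converge to
the bulk limit of the $\beta$-ensembles. We determine the speed of this
convergence.
(i) In Wasserstein distance the error is
$O(L^{-\gamma}+|\sigma|L^{-1/2}+L^{-1+\epsilon})$, where $\gamma$ and $\sigma$
are explicit functions of the energy. The same bound holds in total variation
for the finite-dimensional distributions.
(ii) The first two terms are attained, and the third cannot be replaced by
$o(L^{-1}\log L)$.
\end{abstract}

\section{Introduction}
\subsection{Background}

We consider the operator
\[
H=-\frac{d^2}{dt^2}+a(t)F(X_t).
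\]
Here $X$ is a Brownian motion, with generator $\cL$ and any initial law, on a
closed connected Riemannian manifold $M$. The function $F\in C^\infty(M)$ is
real and non-constant, and its average $\av F$ for the normalized volume is
zero. Let $E_n(L)$ be the positive Dirichlet eigenvalues of $H$ on $[0,L]$. For
a reference energy $E_0=\kappa^2$, $\kappa>0$, put
\[
\xi_L=\sum_n\delta_{L(\sqrt{E_n(L)}-\kappa)} .
\]
If $a(t)\sim t^{-\alpha}$, the spectral type of $H$ changes at
$\alpha=\frac12$ \cite{KU}. So does the limit of $\xi_L$, as Killip and Stoiciu
\cite{KS} first found for CMV matrices. One has clock behavior for
$\alpha>\frac12$ \cite{KN} and a Poisson limit for $\alpha<\frac12$ \cite{KN2}.
For $a(t)\sim t^{-1/2}$, the main theorem of Kotani and Nakano \cite{KN} says
that $\xi_L$ converges in law to
\begin{equation}\label{limit}
\xi=\sum_{n\in\Z}\delta_{\Psi_1^{-1}(2\pi n+\vt)},\qquad
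d\Psi_s(x)=2x\,ds+\frac2{\sqrt{\beta s}}\Re\big[(e^{i\Psi_s(x)}-1)dZ_s\big],
\quad \Psi_0=0 .
\end{equation}
Here $Z$ is a complex Brownian motion, $\vt$ is an independent uniform angle,
and $\beta$ is given in \eqref{const} below. One has $\E|\Psi_s(x)|=2|x|s$. Up
to a dilation by $2$, $\xi$ is the Sine$_\beta$ process of Valk\'o and Vir\'ag
\cite{VV}; see \cite{N1}.

Discrete operators and other critical profiles are treated in \cite{KVV,Han},
and small-disorder limits for a large class of potentials are announced in
\cite{DL}. These limit theorems are qualitative. Rates are known for the
circular $\beta$-ensemble: Valk\'o and Vir\'ag \cite{VV2} couple it to
Sine$_\beta$ with eigenvalue errors $n^{-1/2+\epsilon}$, and operator
approximations are studied further in \cite{Kw}. That model is built from
independent, exactly rotation invariant steps, and $H$ is not. To our knowledge
no rate of convergence to Sine$_\beta$ has been proved for $H$. Subsection 1.2
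states such a rate, and Subsection 1.3 shows that its exponents are optimal.

\subsection{Rate of convergence}

We use a quantitative form of the critical decay.

\medskip\noindent
{\bf (A)} {\it $a\in C^\infty[0,\infty)$ is real, and as $t\to\infty$,
\[
a(t)=t^{-1/2}+O(t^{-3/2}),\qquad a'(t)=O(t^{-3/2}),\qquad a''(t)=O(t^{-5/2}).
\]}
With $g_\kappa=(\cL+2i\kappa)^{-1}F$ and $g_0=\cL^{-1}F$, define
\begin{equation}\label{const}
\frac2\beta=-\frac{\Re\av{Fg_\kappa}}{2\kappa^2},\quad
\gamma=\frac2\beta-\frac{\av{Fg_0}}{\kappa^2},\quad
\omega=\frac{\Im\av{Fg_\kappa}}{2\kappa^2},\quad
\sigma=\frac{\Im\av{Fg_\kappa^2}}{2\kappa^3}.
\end{equation}
The spectral theorem for $\cL$ shows that $\gamma>2/\beta>0$, that $\gamma$
decreases from $\infty$ to $0$ as $\kappa$ grows, and that
$\omega=-\av{|g_\kappa|^2}/\kappa$ is strictly increasing.

\begin{definition}
Fix $R>0$, and describe a point measure $\xi$ by its counting function
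$N(x)=\xi((-R,x])$, $|x|\le R$. Set
\[
d_L=\sup_{\mu}\ \sup_G\ \big|\E G(\xi_L)-\E G(\xi)\big| ,
\]
where $\mu$ runs over the probability measures on $[-R,R]$, and $G$ over the
real functions of $N$ with $|G(N)-G(N')|\le\int|N-N'|\,d\mu$.
\end{definition}

\begin{theorem}\label{main}
Assume (A). For every $E_0>0$, $R>0$ and $\epsilon>0$ there is $C$, locally
uniform in $E_0$, such that for large $L$
\[
d_L\le C\big(L^{-\gamma}+|\sigma|L^{-1/2}+L^{-1+\epsilon}\big).
\]
\end{theorem}

The following statements come from particular choices of $\mu$, together with
Kantorovich duality for the last one.

\begin{corollary}
Assume (A). The bound of Theorem \ref{main} also holds for:
\begin{enumerate}
\item[(1)] $|\E e^{-\xi_L(f)}-\E e^{-\xi(f)}|$, for any compactly supported
$f\ge0$ of bounded variation;
\item[(2)] the total variation distance between the laws of
$(\xi_L(I_j))_{j\le n}$ and $(\xi(I_j))_{j\le n}$, uniformly over all choices
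of $n$ intervals $I_j=(x_j,y_j]\subset[-R,R]$, with $n$ fixed;
\item[(3)] $\E\int_{-R}^R|\xi_L((-R,x])-\xi((-R,x])|\,dx$, for a suitable
coupling of $\xi_L$ and $\xi$.
\end{enumerate}
\end{corollary}

\subsection{Optimality}

\begin{theorem}\label{lower}
Assume (A).
\begin{enumerate}
\item[(1)] If $\gamma<1$, there is $A=A(\kappa)\in{\bf C}$ such that for all
$x<y$
\[
\E\,\xi_L((x,y])=\frac{y-x}\pi+\frac1\pi
\Im\Big[Ae^{2i\kappa L}L^{-\gamma+i\omega}(e^{2iy}-e^{2ix})\Big]+o(L^{-\gamma}).
\]
Hence $d_L\ge cL^{-\gamma}$ for large $L$ if $A\ne0$. We have $A\neq0$ for all
large $\kappa$. For any given $\kappa$ with $\gamma<1$, we have $A\ne0$ if
$a(t)=(t+T)^{-1/2}$ and $T$ is large.
\item[(2)] For $I=(-R,R]$,
\[
\PP(\xi_L(I)=0)=\PP(\xi(I)=0)+\sigma b_LL^{-1/2}
+O(L^{-\gamma}+L^{-1+\epsilon}),
\]
where $0<c\le b_L\le C$ for large $L$.
\item[(3)] If $0<\kappa_1<\kappa_2$, then
$\int_{\kappa_1}^{\kappa_2}d_L\,d\kappa\ge cL^{-1}\log L$ for large $L$.
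\end{enumerate}
\end{theorem}

\begin{remark}
The function $\sigma$ is real analytic in $\kappa$, and
$\sigma=-\av{F^2\cL F}/(8\kappa^6)+O(\kappa^{-8})$ at infinity. So for generic
$F$ its zeros are isolated. When $\sigma\ne0$, and also $A\neq0$ in case
$\gamma\le\frac12$, the two theorems give
\[
d_L\asymp L^{-\min(\gamma,\,1/2)} .
\]
The rate thus changes at the energy where $\gamma=\frac12$. If an isometry of
$M$ reverses the sign of $F$, as for $F=\cos$ on the circle, then
$\sigma\equiv0$ and the exponent $\frac12$ is replaced by $1$.
\end{remark}

\begin{remark}
Each term has its own source. The first is the memory of the boundary condition
at the origin; $\gamma$ already occurs in the proof that the Pr\"ufer phase
becomes uniform \cite[Section 7]{KN}. The second comes from the third-order
term of the Lyapunov exponent, known in physics from \cite{Lu}. The third is the
logarithmic correction to the number of eigenvalues, cf.\ \cite{N2}.
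\end{remark}

\begin{remark}
We do not decide whether $L^{-1+\epsilon}$ can be replaced by $L^{-1}\log L$,
or whether $A$ can vanish. The total variation bound is for finitely many
intervals, not for the whole configuration in a window.
\end{remark}

The proof compares the Pr\"ufer phases with a diffusion through its backward
equation. It uses the perturbed test functions of \cite{PSV} (Section 3) and,
in the spirit of \cite{BT}, the smoothing property of the diffusion (Section 4).
The difficulty is that there is no smoothing near the endpoint $L$, where a
single unit of length moves the phases by $L^{-1/2}$. To pass this barrier we
expand $G$ in a Fourier series in the boundary angle. Each coefficient is smooth
along the directions in which the potential acts (Section 2), and the high
frequencies can be discarded (Section 5). Sections 6 and 7 prove the two
theorems.

We fix a small $\delta>0$. In exponents such as $L^{C\delta}$, the constant $C$
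is absolute. Other constants may depend on $\delta$, but not on $L,\mu,G$. A
quantity is \emph{negligible} if it is $O(L^{-n})$ for every $n$. We write
$U\prec U'$ if, for every $\epsilon'>0$, $|U|\le CL^{\epsilon'}U'$ up to a
negligible term.

\section{Preliminaries}

Let $u$ solve $Hu=k^2u$, $u(0)=0$, with $k=\kappa+x/L$, and let
$\hat\vp_x(t)=2\arg(u'+iku)$ with $\hat\vp_x(0)=0$. Then
\begin{equation}\label{prufer}
\hat\vp_x'=2\kappa+\frac{2x}L-\frac{a(t)F(X_t)}{\kappa+x/L}(1-\cos\hat\vp_x),
\end{equation}
and the number of eigenvalues in $(-\infty,k^2]$ is
$\lfloor\hat\vp_x(L)/2\pi\rfloor$. Let $\vp_x(t)$ solve the \emph{reduced}
equation, which is \eqref{prufer} with the denominator $\kappa+x/L$ replaced by
$\kappa$. It is increasing in $x$. Let $\vp^\sharp_x(t)$ follow \eqref{prufer}
up to time $L/2$ and the reduced equation afterwards.

Fix $\mu$ and $G$. We extend $G$ to all real functions $N$ with the same
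Lipschitz constant, and assume $G(0)=0$. Counting functions are monotone, $N(R)$
is $O(L)$ for $\xi_L$, and it is square integrable for $\xi$. So at a cost
$O(L^{-2})$ we may sample $N$ at $L^3$ quantiles of $\mu$ and truncate $G$. We
therefore assume that $\mu$ has at most $L^3$ atoms and no other part, and that
$|G|\le L^2$.

Let $\cX=\operatorname{supp}\mu\cup\{-R,0,R\}$ and $\bar\mu=\mu+\delta_{-R}$. For
$\vp\in\R^\cX$ put $\|\vp\|=\int|\vp_x|d\bar\mu$ and
$\osc\vp=\max\vp_x-\min\vp_x$. For real $\vt$, $\vp+\vt$ is obtained by adding
$\vt$ to every coordinate. Define
\[
G^\circ(\vp)=G\Big(\big(\lfloor\vp_x/2\pi\rfloor-\lfloor\vp_{-R}/2\pi\rfloor\big)_x\Big),
\]
so that $G(\xi_L)=G^\circ(\hat\vp(L))$ and
\begin{equation}\label{floor}
|G^\circ(\vp)-G^\circ(\vp')|\le
\int\big|\lfloor\vp_x/2\pi\rfloor-\lfloor\vp'_x/2\pi\rfloor\big|\,d\bar\mu(x).
\end{equation}
Let $\cG$ be the convolution of $G^\circ$, in each coordinate, with a smooth
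mollifier of width $L^{-2}$. It is \emph{tempered}: its partial derivatives of
order $r$ are bounded by $L^{C_r}$, for each $r\geq0$.

A function $g$ has \emph{mode} $m$ if $g(\vp+\vt)=e^{im\vt}g(\vp)$. Put
\[
G^\circ_m(\vp)=\int_0^{2\pi}G^\circ(\vp+\vt)e^{-im\vt}\frac{d\vt}{2\pi},
\]
and define $\cG_m$ likewise. By \eqref{limit}, $\E G(\xi)=\E G_0^\circ(\Psi_1)$.

With $\partial_x=\partial/\partial\vp_x$ and sums over $\cX$, let
\[
J=\sum\partial_x,\qquad D=2\sum x\,\partial_x,\qquad
V_l^\pm=\sum x^le^{\pm i\vp_x}\partial_x .
\]
We write $V^\pm=V_0^\pm$ and $\Delta=\frac12(V^+V^-+V^-V^+)$. Then
\begin{equation}\label{comm}
[J,V_l^\pm]=\pm iV_l^\pm,\qquad [D,V_l^\pm]=\pm2iV_{l+1}^\pm,\qquad
[V_l^+,V_{l'}^-]=-2i\sum x^{l+l'}\partial_x .
\end{equation}
The real combinations of $J,V^\pm$ generate the M\"obius maps of the circle,
lifted to $\R$ and applied to all coordinates at once.

\begin{lemma}\label{modes}
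The functions $G^\circ_m$ and $\cG_m$ are $1$-Lipschitz for $\|\cdot\|$, differ
by $O(L^{-2})$, and are bounded by $1$ if $m\ne0$. The function $G_m^\circ$ is
smooth along the M\"obius orbits, and
\begin{equation}\label{ladder}
V^\pm G^\circ_m=i(m\pm1)G^\circ_{m\pm1}.
\end{equation}
\end{lemma}

\begin{proof}
Averaging \eqref{floor} over rotations gives the first two claims. A rotation
changes each count by at most $1$, which gives the third. For a lifted M\"obius
map $\chi$, we have $\chi(y)+\vt\ge2\pi n$ if and only if
$y-\chi^{-1}(-\vt)\ge2\pi n$. Hence
\begin{equation}\label{moebius}
G^\circ(\chi\vp+\vt)=G^\circ(\vp-\chi^{-1}(-\vt)).
\end{equation}
After a change of variable in $\vt$, $G_m^\circ(\chi\vp)$ depends on $\chi$
only through a smooth kernel. The infinitesimal form of \eqref{moebius} is that
$V^\pm$ acts on $G^\circ(\vp+\vt)$ as $e^{\mp i\vt}\partial_\vt$. An integration
by parts gives \eqref{ladder}.
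\end{proof}

\section{Averaging}
\subsection{Normal form}

The generator of the reduced process $(X_t,\vp(t))$ is
\[
\cA=\cL+2\kappa J+L^{-1}D+aFW,\qquad
W=\kappa^{-1}\big(\tfrac12V^++\tfrac12V^--J\big).
\]
A \emph{word} is a product of $r\ge1$ letters $J,V_l^\pm$. Its \emph{degree} is
the sum of the indices $l$. Its \emph{charge} is the number of letters $V_l^+$
minus the number of letters $V_l^-$. A word of charge $n$ raises the mode by
$n$. An operator has \emph{order} $\ge p$ if it is a finite sum of terms
$c(t)f(X)w$, where $f\in C^\infty(M)$, $w$ is a word of length $r$ and degree
$l$, and
\[
|c(t)|\le C(1+t)^{-j/2}L^{-l}\quad\hbox{for some $j\ge r$ with } j+2l\ge p .
\]

\begin{lemma}\label{normal}
There are operators $\cP$ and $\cR$ such that, on functions of $(t,\vp)$,
\begin{equation}\label{nf}
(\partial_t+\cA)\cP=\cP\big(\partial_t+2\kappa J+L^{-1}D+a^2Q_2+a^3Q_3\big)+\cR .
\end{equation}
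Here $\cR$ has order $\ge4$, and $\cP=1+ap_1+(\hbox{order}\ge2)$, where $p_1$ is
a combination of $J,V^\pm$ whose coefficients have mean zero on $M$. Moreover
\[
Q_2=\frac2\beta\Delta+\Big(\gamma-\frac2\beta\Big)J^2+\omega J .
\]
The operator $Q_3$ is a constant combination of words in $J,V^\pm$ of length $3$
and charge $0$, and $Q_3=\sigma\Delta$ on functions of mode $0$.
\end{lemma}

\begin{proof}
Let $\cH p=\cL p+2\kappa[J,p]$. On the coefficient of a word of charge $n$,
$\cH$ acts as $\cL+2i\kappa n$. Let $\Pi$ keep the words of charge $0$ and
average their coefficients over $M$. Then $\cH$ is invertible on $\ker\Pi$. Put
\[
\cP=1+ap_1+a^2p_2+a^3p_3+a'p_4+aL^{-1}p_5,
\]
where the $p_j\in\ker\Pi$ solve
\begin{gather*}
\cH p_1=-FW,\qquad \cH p_2=Q_2-FWp_1,\qquad \cH p_3=Q_3+p_1Q_2-FWp_2,\\
\cH p_4=-p_1,\qquad \cH p_5=-[D,p_1],
\end{gather*}
with $Q_2=\Pi(FWp_1)$ and $Q_3=\Pi(FWp_2)$. These equations are solvable because
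\[
p_1=-\kappa^{-1}\big(\tfrac12g_\kappa V^++\tfrac12\bar g_\kappa V^--g_0J\big)
\]
has mean zero. They cancel the terms with coefficients $a,a^2,a^3,a',a/L$ in
\[
\cR=\partial_t\cP+\cH\cP+L^{-1}[D,\cP]+aFW\cP-\cP(a^2Q_2+a^3Q_3).
\]
The remaining terms have order $\ge4$ by (A) and \eqref{comm}. The formula for
$Q_2$ follows from $V^\mp V^\pm=\Delta\pm iJ$. On mode $0$, the only words of
$Q_3$ that survive are $V^-JV^+=i\Delta$ and its conjugate. The coefficient of
the former is
\[
-\frac1{4\kappa^3}\av{F(\cL+2i\kappa)^{-1}(Fg_\kappa)}
=-\frac{\av{Fg_\kappa^2}}{4\kappa^3},
\]
which gives $Q_3=\sigma\Delta$.
\end{proof}

By (A), for $t\ge1$ we can replace $a^2,a^3$ in \eqref{nf} by $t^{-1},t^{-3/2}$.
With another remainder of order $\ge4$, this gives
\begin{equation}\label{nf2}
(\partial_t+\cA)\cP=\cP(\partial_t+\bar\cA+t^{-3/2}Q_3)+\cR,\qquad
\bar\cA=2\kappa J+L^{-1}D+t^{-1}Q_2 .
\end{equation}

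\subsection{A priori estimates}

\begin{lemma}\label{apriori}
For $|x|\le R$, $t\le L$ and $p\ge1$,
\[
\E|\hat\vp_x(t)-\vp_x(t)|\le\frac{C\log L}L,\qquad
\E|\hat\vp_x(t)-\vp^\sharp_x(t)|^p\le\frac{C_p}{L^p},\qquad
\E\osc\vp(t)\le\frac{C(1+t)}L .
\]
\end{lemma}

\begin{proof}
The phases $\hat\vp_x,\vp_x$ have the same frequency $2(\kappa+x/L)$, and their
couplings to the potential differ by $O(1/L)$. Construct $p_1,p_2,Q_2$ for this
pair as above, weighting each letter in the two coordinates by the two
couplings. Let $d=\hat\vp_x-\vp_x$ and $v=(d^2+L^{-2})^{1/2}$.

Every word applied to $d$ is $O(v)$, and the $j$-th derivative of $v$ in $d$ is
$O(v^{1-j})$. So every word applied to $v$ is $O(v)$. Also $Q_2d=O(1/L)$ and
$v''=L^{-2}v^{-3}$, whence $Q_2v=O(1/L)$. Put $\tilde v=(1+ap_1+a^2p_2)v$. For
$t$ larger than a constant, $\tilde v$ is comparable to $v$, and its drift is at
most $Ct^{-3/2}\tilde v+C/(tL)$. On bounded time intervals $v=O(1/L)$.
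Gronwall's inequality gives the first bound.

For the second, use $v^p$ on $[L/2,L]$ in the same way; the drift is
$O(v^p/L)$. For the third, use the pair $\vp_R,\vp_{-R}$. The term $L^{-1}D$ then
adds $O(1/L)$ to the drift.
\end{proof}

The phase $\vp_0=\hat\vp_0$ does not depend on $L$. Put
\[
\nu(t)=\E\big[(\cP e^{i\vp_0})(X_t,\vp(t))\big],\qquad \lambda=-\gamma+i\omega .
\]

\begin{lemma}\label{onephase}
We have $\E\vp_0(t)=2\kappa t+\omega\log t+O(1)$ for $t\geq1$. If
$\gamma'\le\gamma$ and $\gamma'<1$, then $|\nu(t)|\le Ct^{-\gamma'}$. If
$\gamma<1$, the limit $A=\lim_{t\to\infty}e^{-2i\kappa t}t^{-\lambda}\nu(t)$
exists, and it is nonzero in the cases listed in Theorem \ref{lower}(1).
\end{lemma}

\begin{proof}
On functions of a single phase, $Q_2=\gamma\partial^2+\omega\partial$. Applying
\eqref{nf} to the function $\vp_0$ gives the first claim. Since $Q_3$ has charge
$0$, $Q_3e^{i\vp_0}=\lambda_3e^{i\vp_0}$ for a constant $\lambda_3$. So
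\eqref{nf} gives
\[
e^{-\Lambda(t)}\nu(t)=\nu(0)+\int_0^te^{-\Lambda(s)}\E[\cR e^{i\vp_0}]\,ds,\qquad
\Lambda(t)=\int_0^t(2i\kappa+\lambda a^2+\lambda_3a^3)\,ds .
\]
The integrand is $O((1+s)^{\gamma-2})$. This proves the bound and the existence
of $A$.

As $\kappa\to\infty$, $\cH^{-1}$ stays bounded in the supremum norm, so the
coefficients of $p_j,Q_j,\cR$ are $O(1/\kappa)$. The right side is then
$1+O(1/\kappa)$, uniformly in $t$. If $a=(t+T)^{-1/2}$, the integrand is
$O(T^{-\gamma}(s+T)^{\gamma-2})$ and the right side is $1+O(T^{-1/2})$. In both
cases $A\ne0$.
\end{proof}

\section{The limiting diffusion}

Let $P_{s,t}$, $1\le s\le t\le L$, be the transition operators of $\bar\cA$. The
diffusion moves $\vp_x$ by a random lifted M\"obius map $\Gamma_{s,t}(x)$. Each
coordinate is Gaussian, with drift $2\kappa+2x/L+\omega/t$ and variance rate
$2\gamma/t$. The differences $\vp_x-\vp_0$ solve the equation in \eqref{limit},
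in the time $t/L$. The operators $P_{s,t}$ preserve modes. They also preserve
tempered functions, because the moments of the derivatives of the flow are
bounded by powers of $t/s$.

\subsection{Contraction}

\begin{lemma}\label{contract}
If $g$ is $B$-Lipschitz for $\|\cdot\|$, so is $P_{s,t}g$. Suppose also that $g$
has mode $m\ne0$, and put $\gamma_m=\min(\gamma m^2,1-3\delta)$. Then
\[
|P_{s,t}g(0)|\le C(s/t)^{\gamma_m}\big(|g(0)|+Bt/L\big).
\]
\end{lemma}

\begin{proof}
For two initial values, the difference of the $x$-coordinates is a martingale of
constant sign. This proves the first claim. Now start the diffusion from $0$ at
time $s$, and let $t\le2s$. Then $\E\osc\vp\le Cs/L$ at time $t$. Since
$g(\vp)=g(0)e^{im\vp_0}+O(B\osc\vp)$,
\[
|P_{s,t}g(0)|\le(s/t)^{\gamma m^2}|g(0)|+CBs/L .
\]
Iterate over dyadic time intervals and sum the geometric series.
\end{proof}

\subsection{Smoothing}

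We use the following theorem of Kusuoka and Stroock \cite{KuS,Ku}. Let
$U_0,\dots,U_d$ be vector fields of class $C_b^\infty$ on a Euclidean space, and
let $S_\tau$ be the semigroup generated by $U_0+\frac12\sum_{i\ge1}U_i^2$.
Consider the iterated brackets of these fields, including $U_1,\dots,U_d$ but
not $U_0$ itself. The weight of a bracket is its number of entries, with $U_0$
counted twice. Suppose that finitely many brackets generate all the others as a
module over $C_b^\infty$. Then, for brackets $B_1,\dots,B_r$ of total weight
$w$,
\begin{equation}\label{ks}
\|B_1\cdots B_rS_\tau f\|_\infty\le C\tau^{-w/2}\|f\|_\infty,\qquad 0<\tau\le1 .
\end{equation}
By approximation this extends from smooth $f$ to bounded Borel $f$, the
derivatives being taken along the flows of the $B_i$.

Let $1\le\ell\le\min(t,L^{1-\delta/2})$, and put $\tau=\ell/t$ and $z=\ell x/L$.
A vector field is \emph{admissible at $(t,\ell)$} if it has the form
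\[
\sqrt\tau\,h_0J+\sum_x\Big(\sqrt\tau\,h_+(z)e^{i\vp_x}
+\sqrt\tau\,h_-(z)e^{-i\vp_x}+\tau h(z)\Big)\partial_x ,
\]
where $|h_0|\le1$ and $h,h_\pm$ are analytic and bounded by $1$ in $|z|<1$. A
tempered function $g$ is \emph{regular at $(t,\ell)$} if
\[
\|Y_1\cdots Y_rg\|_\infty\le C_rL^{C_0}
\]
for all $r\ge0$ and all admissible $Y_i$, with $C_0$ independent of $r$.
Regularity persists when $\ell$ is decreased. Since
$\sqrt\tau(\ell/L)^lV_l^\pm$ is admissible, we have:
\begin{equation}\label{order}
\begin{gathered}
\hbox{an operator of order $\ge p$ is $\ell^{-p/2}$ times}\\
\hbox{a bounded combination of products of admissible fields.}
\end{gathered}
\end{equation}

Represent M\"obius maps by matrices in $SU(1,1)$, so that rotations are
diagonal. Suppose $\Gamma(z)$ is analytic in $|z|<1$ with determinant $1$, its
entries are bounded by $K$, and its off-diagonal entries by $K\sqrt\tau$. Matrix
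multiplication shows that conjugation by $\Gamma$ sends an admissible field to
$CK^2$ times an admissible field.

This applies with bounded $K$ to the flow of a real admissible field over a time
at most $1$. It also applies to $\Gamma_{t,t'}$ for $t'-t\le\ell$, with a random
$K$ all of whose moments are bounded. Indeed, this matrix solves a linear
equation whose drift is diagonal and whose noise has total variance $O(\tau)$.
The Burkholder and Gronwall inequalities bound it on $|z|=2$, and Cauchy's
formula gives the supremum over $|z|<1$.

\begin{lemma}\label{smooth}
Let $g$ be tempered. Then $P_{t,t'}g$ is regular at $(t,\ell)$ in each of the
following cases:
(1) $t'-t\le\ell$ and $g$ is regular at $(t',\ell)$;
(2) $t'-t\ge\ell/2$.
\end{lemma}

\begin{proof}
In case (1), differentiate $g(\Gamma_{t,t'}\vp)$ under the expectation and use
the conjugation property. In case (2) we may assume $t'-t=\ell/2$. We may also
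drop the drift in the direction $J$, which commutes with $\bar\cA$.

Fix $n$ distinct nodes $x_j\in[-R,R]$, and follow three phases at each node. In
logarithmic time, with the additional coordinate $\rho=\log(t/L)$, this is a
diffusion on $\R^{3n+1}$. Its noise fields are nonzero multiples of
$\Re V^+,\Im V^+$ and $J$. Its drift is $U_0=\partial_\rho+q(\rho)D$, where
$q(\rho)=e^\rho$ for $\rho\le1$, and we take $q$ smooth, positive, and constant
for $\rho\ge2$.

By \eqref{comm}, every bracket is a combination of the fields $q^lV_l^\pm$ and
$q^l\sum x^l\partial_x$, with $C_b^\infty$ coefficients depending only on $\rho$.
Conversely, by induction on $l$, these fields are such combinations of brackets
of weight at most $2l+1$ and $2l+2$ respectively. Those with $l<n$ generate the
others, since $\prod_j(x-x_j)$ vanishes at the nodes. So \eqref{ks} applies. It
shows that any product of $r$ admissible fields, restricted to the nodes and
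applied to the transition operator from $t$ to $t'$, has norm at most $C_{n,r}$
on bounded functions.

Now fix $\vp$ and real admissible fields $Y_1,\dots,Y_r$. Let $\chi_\eta(x)$ be
the composition of their flows for times $\eta_1,\dots,\eta_r$. Start the three
phases at $x_j$ from the images of $0,2\pi/3,4\pi/3$ under $\chi_\eta(x_j)$.
Their final values determine the lifted map $\Gamma_{t,t'}(x_j)\chi_\eta(x_j)$.
Let $e_j$ be the Lagrange polynomials of the nodes. Then
\[
\tilde\vp_x=\sum_je_j(x)\,\big(\Gamma_{t,t'}(x_j)\chi_\eta(x_j)\big)(\vp_x)
\]
is a fixed Borel function of those final values. Therefore
\[
\big|\partial_{\eta_1}\cdots\partial_{\eta_r}\E g(\tilde\vp)\big|_{\eta=0}
\le C_{n,r}\|g\|_\infty .
\]
The derivatives of $(\Gamma_{t,t'}(x)\chi_\eta(x))(y)$ in $z$ and $\eta$ have
bounded moments, uniformly in $y$. So $\tilde\vp_x$ differs from
$(\Gamma_{t,t'}(x)\chi_\eta(x))(\vp_x)$ by $O((\ell/L)^n)$ in every moment, and
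the same holds for the $\eta$-derivatives. As $g$ is tempered,
\[
|Y_1\cdots Y_rP_{t,t'}g(\vp)|\le C_{n,r}\big(\|g\|_\infty+L^{C_r-n\delta/2}\big).
\]
Choose $n$ large in terms of $r$.
\end{proof}

The crude bound $L^{C_0}$ is improved by interpolation.

\begin{lemma}\label{interp}
Let $g$ be regular at $(t,\ell)$, and let ${\bf Y}=Y_1\cdots Y_r$ be a product
of real admissible fields, with composed flow $\chi_\eta$. Let $f(\eta)$ be a
function whose derivatives of each order $n$ are $O_n(L^{C_0})$. Then
\[
{\bf Y}g(\vp)-\partial_{\eta_1}\cdots\partial_{\eta_r}f(0)\ \prec\
\sup_{|\eta_i|\le1}|g(\chi_\eta\vp)-f(\eta)| .
\]
In particular:
\begin{enumerate}
\item[(1)] ${\bf Y}g\prec\|g\|_\infty$;
\item[(2)] if $g$ is $B$-Lipschitz, then
${\bf Y}g(\vp)-{\bf Y}g(\vp')\prec B\|\vp-\vp'\|$;
\item[(3)] if $|g(\vp)-c|\le B'+B\osc\vp$ for a constant $c$, and $r\geq1$, then
${\bf Y}g(\vp)\prec B'+B(\osc\vp+\ell/L)$.
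\end{enumerate}
\end{lemma}

\begin{proof}
Put $v(\eta)=g(\chi_\eta\vp)-f(\eta)$. By regularity and the conjugation
property, its derivatives of each order are $O(L^{C_0})$. Taylor's formula gives
\[
|\partial^rv(0)|\le C_n\big(h^{-r}\|v\|_\infty+h^{n-r}L^{C_0}\big),\qquad 0<h\le1 .
\]
Take $h$ to be a small negative power of $L$, and then $n$ large. For (1)--(3),
take $f=0$, $f=g(\chi_\eta\vp')$ and $f=c$ respectively.
\end{proof}

\section{Elimination of the high modes}

Choose multiples $\ell_0\sim L^\delta$ and $\ell_1\sim L^{4\delta}$ of
$\pi/\kappa$. Put $L'=L-\ell_1$ and $L''=L'+\ell_0$.

\begin{lemma}\label{high}
Let $g(X,\vp)$ be regular at $(L',\ell_0)$, uniformly in $X\in M$, and of mode
$m$ with $|m|\ge L^{\delta/2}$. Then $\E g(X_{L'},\vp^\sharp(L'))$ is negligible.
\end{lemma}

\begin{proof}
Write $\E_tg=\E g(X_t,\vp^\sharp(t))$. After time $L/2$ this process has
generator $\cA$. Let $t\ge3L/4$, and let $g$ be regular at $(t,\ell_0)$ with mode
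$|m|\ge\frac12L^{\delta/2}$. We claim that, up to a negligible term, $\E_tg$ is a
finite sum of terms $\E_tg'$ and integrals $\int\E_sg'_s\,ds$ over
$t-L^{1-\delta/2}\le s\le t$, with the following properties. The new functions
are regular at $(s,\ell_0)$, their modes are $m+O(1)$, and
\begin{equation}\label{gain}
\|g'\|_\infty,\quad \int\|g'_s\|_\infty\,ds\ \prec\ \ell_0^{-1/2}\|g\|_\infty .
\end{equation}
The lemma follows by applying the claim a large fixed number of times. To prove
the claim, we treat $g-\av g$ and $\av g$ separately.

Suppose $\av g=0$. For $0\le t-s\le\log^2L$, put
$v(s)=e^{(t-s)(\cL+2\kappa J+D/L)}g$. This function is regular at $(s,\ell_0)$,
and $\|v(s)\|_\infty\le Ce^{-c(t-s)}\|g\|_\infty$. By Dynkin's formula, $\E_tg$
equals $\int\E_s[aFWv(s)]ds$ up to a negligible term. Now \eqref{order} and
Lemma \ref{interp}(1) give \eqref{gain}.

Suppose $g$ does not depend on $X$, and put $v(s)=P_{s,t}g$. By Lemma
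\ref{smooth}, $v(s)$ is regular at $(s,\ell)$ with $\ell=\max(\ell_0,t-s)$. The
term $(\gamma-2/\beta)J^2$ in $Q_2$ gives
\[
\|v(s)\|_\infty\le(s/t)^{(\gamma-2/\beta)m^2}\|g\|_\infty .
\]
This is negligible at $s=t-L^{1-\delta/2}$, and then so is $\cP v(s)$. By
\eqref{nf2}, up to a negligible term,
\[
\E_tg=-\E_t[(\cP-1)g]+\int\E_s\big[(\cP s^{-3/2}Q_3+\cR)v(s)\big]ds .
\]
The first function is $\prec\ell_0^{-1/2}\|g\|_\infty$, and the integrand is
$\prec\ell^{-3/2}\|g\|_\infty$. This proves \eqref{gain}.
\end{proof}

The function $e^{im\vp_x}$ is regular at $(L',\ell_0)$ for
$|m|\le L^{1/2-\delta}$. Majorizing an indicator function by a Fej\'er kernel,
we get
\begin{equation}\label{anti}
\PP\big(\operatorname{dist}(\vp_x^\sharp(L'),2\pi\Z)\le L^{-1/2+6\delta}\big)
\le CL^{-1/2+7\delta}.
\end{equation}
For still higher modes we need a Cram\'er condition. Put
\[
w(s)=1-\cos2\kappa s,\qquad I=\int_0^{\ell_1}F(X_{L'+s})w(s)\,ds .
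\]

\begin{lemma}\label{cramer}
For all real $y$,
$\big|\E[e^{iyI}\,|\,X_{L'}]\big|\le C\exp(-c\ell_1\min(y^2,1))$.
\end{lemma}

\begin{proof}
Solve $v'=\cL v+iywFv$ over one period $[0,\pi/\kappa]$, with $\|v(0)\|_2=1$, and
let $e=1-\|v(\pi/\kappa)\|_2^2$. Put $v^\perp=v-\av v$. The energy identity and
the spectral gap give $\int\|v^\perp\|_2^2ds\le Ce$. Since $\av F=0$,
\[
\frac d{ds}\Im\big(\overline{\av v}\av{Fv}\big)
=yw\av{F^2}|\av v|^2+O\big((1+|y|)\|v^\perp\|_2\big).
\]
Multiply by $w$, which vanishes at both ends, and integrate by parts. As
$\av{Fv}=\av{Fv^\perp}$, we obtain
$|y|\int w^2|\av v|^2ds\le C(1+|y|)\sqrt e$. Since
$|\av v|^2\ge1-e-\|v^\perp\|_2^2$, it follows that $e\ge c\min(y^2,1)$.

Now apply the Feynman--Kac formula over successive periods. One period maps
$L^2$ boundedly into $L^\infty$, because it is dominated by the heat kernel.
\end{proof}

\begin{proposition}\label{low}
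We have
\[
\E G(\xi_L)=\sum_{|m|\le L^{\delta/2}}e_m+O(L^{-1+C\delta}),\qquad
e_m=\E\big[c_m(X_{L'})\,(P_{L',L''}\cG_m)(\vp(L'))\big].
\]
Here $c_0=1$ and $c_m=1+imL^{-1/2}f+O(L^{-1+C\delta})$, where $f$ is a bounded
function on $M$ with $\av f=0$.
\end{proposition}

\begin{proof}
Put $\varepsilon_L=L^{-1+9\delta}$ and $m_0=L^{1/2-\delta}$. Solve
\eqref{prufer} backwards from the value $2\kappa\ell_1\in2\pi\Z$ at time $L$. At
time $L'$ this solution equals $a(L)I/\kappa+O(\ell_1^2/L)$. Let
\[
\vt=-a(L)I/\kappa+\zeta/L,
\]
where $\zeta$ is independent of $X$ and has a smooth compactly supported
density. The flow of \eqref{prufer} preserves order. Hence, by the second bound
of Lemma \ref{apriori},
\[
G(\xi_L)=G^\circ\big(\vp^\sharp(L')+\vt+O(\varepsilon_L)\big)
\]
outside an event of negligible probability, the error being coordinatewise.

Let $p(X,\cdot)$ be the density of $\vt$ on the circle, given $X_{L'}=X$. By
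Lemma \ref{cramer}, the sum of the moduli of its Fourier coefficients with
$|m|\ge m_0$ is negligible. Thus
\begin{equation}\label{pbound}
|p|\le CL^{1/2},\qquad\hbox{$p$ is negligible for } |\vt|\ge L^{-1/2+5\delta}.
\end{equation}
For any $p$ satisfying \eqref{pbound}, the estimate \eqref{anti} gives
\begin{equation}\label{perturb}
\E\int{\bf 1}\big\{\operatorname{dist}(\vp_x^\sharp(L')+\vt,2\pi\Z)\le
C\varepsilon_L\big\}\,|p(X_{L'},\vt)|\,d\vt=O(L^{-1+C\delta}).
\end{equation}
By \eqref{floor}, therefore,
\begin{equation}\label{step}
\E G(\xi_L)=\E\int G^\circ(\vp^\sharp(L')+\vt)\,p(X_{L'},\vt)\,d\vt
+O(L^{-1+C\delta}).
\end{equation}

Next we insert a short stretch of the diffusion, $\Gamma=\Gamma_{L',L''}$.
Outside a negligible event, $\Gamma(x)^{-1}-\Gamma(0)^{-1}=O(\varepsilon_L)$
uniformly. So, as in \eqref{moebius},
\[
G^\circ(\Gamma\vp+\vt+O(L^{-2}))=G^\circ(\vp+\vt'+O(\varepsilon_L)),\qquad
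\vt'=-\Gamma(0)^{-1}(-\vt).
\]
The law $\varrho$ of $\Gamma(0)y-y$ does not depend on $y$. By monotonicity it is
also the law of $\vt'-\vt$. Modulo $2\pi$ it is Gaussian, with mean and variance
$O(\ell_0/L)=o(m_0^{-2})$.

Write $\hat p(m)=\int e^{im\vt}p\,d\vt$. Let $\psi$ be a smooth cutoff, equal to
$1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\tilde p(X,\cdot)$ have the
Fourier coefficients
\[
c_m(X)=\psi(m/m_0)\,\hat p(X,m)/\hat\varrho(m).
\]
Then $\tilde p*\varrho-p$ is negligible. The multiplier
$\psi(m/m_0)/\hat\varrho(m)$ is smooth on the scale $m_0$, so
$|\tilde p|*\varrho$ satisfies \eqref{pbound}. By \eqref{perturb}, the main term
of \eqref{step} equals, up to $O(L^{-1+C\delta})$,
\[
\E\int\big(P_{L',L''}\cG(\cdot+\vt)\big)(\vp^\sharp(L'))\,\tilde p(X_{L'},\vt)\,d\vt
=\sum_m\E\big[c_m(X_{L'})(P_{L',L''}\cG_m)(\vp^\sharp(L'))\big].
\]
The terms with $|m|>L^{\delta/2}$ are negligible by Lemmas \ref{smooth} and
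\ref{high}. The others are Lipschitz in the phases, so Lemma \ref{apriori} lets
us replace $\vp^\sharp$ by $\vp$. The formula for $c_m$ follows by expanding
$e^{im\vt}$, since $\E[I|X_{L'}]$ is a bounded function of mean zero on $M$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $|m|\le L^{\delta/2}$ and write $\bar m=1+|m|$. Put $t_*=L^\delta$ and
$\gamma_0=1-3\delta$. For $t_*\le t\le L'$ define
\[
u^0(t)=P_{t,L''}\cG_m,\qquad
u^1(t)=\int_t^{L'}P_{t,s}\,s^{-3/2}Q_3u^0(s)\,ds,\qquad u=u^0+u^1 .
\]
These functions have mode $m$. By Lemma \ref{smooth} they are regular at
$(t,\ell)$, where
\[
\ell=\ell(t)=\min(t,L''-t,L^{1-\delta}).
\]
For $u^1$, use case (2) of that lemma when $s-t\ge\ell/2$. When $s-t<\ell/2$, use
case (2) for $u^0(s)$ and then case (1).

From now on $\E_t$ denotes expectation at $(X_t,\vp(t))$. By \eqref{nf2},
\begin{equation}\label{dynkin}
\E_{L'}[\cP u^0]=\E_{t_*}[\cP u]+\int_{t_*}^{L'}\E_t[{\cal E}]\,dt,\qquad
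{\cal E}=\cP t^{-3/2}Q_3u^1+\cR u .
\end{equation}
Every word of $Q_3$ contains a letter $J$, and $J$ acts on each mode as a scalar.
Thus, on mode $m$,
\begin{equation}\label{Q3}
\begin{gathered}
\hbox{$t^{-3/2}Q_3$ is $\bar m^3t^{-1/2}\ell^{-1}$ times a bounded combination}\\
\hbox{of products of at most two admissible fields.}
\end{gathered}
\end{equation}
The empty product does not occur when $m=0$.

\subsection{Estimates for $t\le L/2$}

Here $\ell\ge ct^{1-\delta}$ and
$\int_t^{L'}s^{-1/2}\ell(s)^{-1}ds\le Ct^{-1/2+\delta}$. Let $m\ne0$. By Lemmas
\ref{modes} and \ref{contract}, $u^0(s)$ is $1$-Lipschitz and
\[
|u^0(s,\vp)|\le C\big((s/L)^{\gamma_m}+\osc\vp\big),\qquad t_*\le s\le L'.
\]
Apply \eqref{Q3} and Lemma \ref{interp} to $s^{-3/2}Q_3u^0(s)$. Up to negligible
terms, its Lipschitz constant is $\prec\bar m^3s^{-1/2}\ell(s)^{-1}$. Its value
at $0$ obeys the same bound multiplied by $(s/L)^{\gamma_m}$. Lemma
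\ref{contract} now gives
\begin{equation}\label{u1}
u^1(t,\vp)\prec\bar m^3t^{-1/2+\delta}\big((t/L)^{\gamma_m}+\osc\vp\big).
\end{equation}
For $m=0$, the same Lipschitz bounds give both estimates after we subtract the
values at $\vp=0$. These constants do not contribute to $\cal E$.

By \eqref{order}, \eqref{Q3} and Lemmas \ref{interp}(3) and \ref{apriori},
\[
\E_t|{\cal E}|\prec\bar m^6t^{-2+2\delta}(t/L)^{\gamma_m}.
\]
Since $\gamma_m\le1-3\delta$, we conclude that
\begin{equation}\label{early}
\int_{t_*}^{L/2}\E_t|{\cal E}|\,dt\le C\bar m^6L^{-\gamma_m-\delta^2/2}.
\end{equation}

\subsection{Estimates for $t\ge L/2$}

Put $v=(L''-t)/L$. Deleting $L^{-1}D$ from $\bar\cA$ changes the $x$-coordinate
at time $L''$ by $2|x|v$ in mean absolute value. By \eqref{ladder},
$Q_2G_m^\circ=(-\gamma m^2+i\omega m)G_m^\circ$. Hence
\[
u^0(t)=e^{2i\kappa m(L''-t)}G^\circ_m+O(\bar m^2v).
\]
Let $\chi_\eta$ be as in Lemma \ref{interp}. Replacing $\chi_\eta(x)$ by
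$\chi_\eta(0)$ moves each coordinate by $O(\ell/L)=O(v)$. Also
$\bar m\sqrt{\ell/t}\le C$. So by \eqref{ladder} we may take
$f(\eta)=e^{2i\kappa m(L''-t)}G_m^\circ(\chi_\eta(0)\vp)$ in that lemma. For a
word $w$ of length $r$ and degree $l$, the result is
\begin{equation}\label{end}
wu^0(t)-{\bf 1}_{l=0}\,e^{2i\kappa m(L''-t)}wG_m^\circ\ \prec\
(L/\ell)^{r/2+l}\,\bar m^2v .
\end{equation}
Here $|wG_m^\circ|\le C\bar m^r$ when $l=0$, again by \eqref{ladder}.

Since $v\le L^\delta\ell/L$, we obtain $\cR u^0\prec L^{C\delta}\ell^{-2}v$. As
in \eqref{Q3}, only words of length at most two are needed for $Q_3u^0$. So
$Q_3u^0\prec L^{C\delta}$, and $u^1\prec L^{-1/2+C\delta}v$. It follows that
${\cal E}\prec L^{C\delta}\ell^{-2}v$, and
\begin{equation}\label{late}
\int_{L/2}^{L'}\E_t|{\cal E}|\,dt=O(L^{-1+C\delta}).
\end{equation}

At $t=L'$ we have $v=\ell_0/L$. By \eqref{end} and the forms of $\cP$ and $c_m$,
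the function $(\cP-c_m)u^0(L')$ is, up to $O(L^{-1+C\delta})$, a sum of a bounded
number of terms
\[
b\,f(X)\,G^\circ_{m'}(\vp),\qquad |b|\le C\bar mL^{-1/2},\quad \av f=0,\quad m'\ne0 ,
\]
with $f$ bounded. During the last $\log^2L$ units of time before $L'$, $\vp$
moves by a deterministic rotation plus $O(L^{-1/2}\log^2L)$. During the same
time $X$ reaches equilibrium up to a negligible error. As $G^\circ_{m'}$ is
Lipschitz, $\E_{L'}[fG_{m'}^\circ]=O(L^{-1/2}\log^2L)$. Thus
$e_m=\E_{L'}[\cP u^0]+O(L^{-1+C\delta})$. With \eqref{dynkin}, \eqref{early} and
\eqref{late}, this gives
\begin{equation}\label{em}
e_m=\E_{t_*}[\cP u]+O\big(\bar m^6L^{-\gamma_m-\delta^2/2}+L^{-1+C\delta}\big).
\end{equation}

\subsection{Summation of the modes}

We now display the mode, writing $u_m^0$ and $u_m^1$.

For $|m|\ge2$, the bounds of Subsection 6.1 give
$e_m=O(L^{-\min(4\gamma,1)+C\delta})$. If $\delta$ is small, the sum of these
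terms is $o(L^{-\gamma})+O(L^{-1+C\delta})$.

For $|m|\le1$, we have $u(t_*,\vp)-u(t_*,0)e^{im\vp_0}\prec\osc\vp$. Apply Lemma
\ref{interp}(3) to this difference, and use Lemma \ref{apriori}. Up to
$O(L^{-1+C\delta})$, $\E_{t_*}[\cP u]$ then equals $u(t_*,0)$ if $m=0$, and
$u(t_*,0)\nu(t_*)$ if $m=1$. Lemmas \ref{onephase} and \ref{contract} and
\eqref{u1} give
\begin{equation}\label{modeone}
|u^0_1(t_*,0)\nu(t_*)|\le CL^{-\gamma_1},\qquad
u^1_1(t_*,0)\nu(t_*)=o(L^{-\gamma_1}).
\end{equation}

The value $u_0^0(t_*,0)$ is the mean of $\cG_0$ when the equation in
\eqref{limit} is run from $0$ over $[t_*/L,L''/L]$. After rescaling time, this is
the equation on $[t_*/L'',1]$ with $x$ replaced by $xL''/L$. By the martingale
argument of Lemma \ref{contract}, the solution is within $O(L^{-1+4\delta})$ of
$\Psi_1(x)$ in $L^1$. So $u^0_0(t_*,0)=\E G(\xi)+O(L^{-1+4\delta})$.

Finally $u_0^1(t_*,0)=\sigma B_L(G)$, where
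\[
B_L(G)=\int_{t_*}^{L'}t^{-3/2}\big(P_{t_*,t}\Delta u_0^0(t)\big)(0)\,dt .
\]
Since $e_{-1}=\bar e_1$, Proposition \ref{low} and \eqref{em} give
\begin{equation}\label{expansion}
\E G(\xi_L)-\E G(\xi)=\sigma B_L(G)+2\Re\big[u_1^0(t_*,0)\nu(t_*)\big]
+o(L^{-\gamma_1})+O(L^{-1+C\delta}).
\end{equation}

It remains to show that $|B_L(G)|\le CL^{-1/2}$. Replace the coefficient of
$\Delta$ in $\bar\cA$ by
\[
\alpha_\eta(t)=\frac2{\beta t}+\eta t^{-3/2}{\bf 1}_{t\le L'} .
\]
By Duhamel's formula, $B_L(G)$ is the derivative of $u_0^0(t_*,0)$ at $\eta=0$.
Use $\rho=-\int_t^{L''}\alpha_\eta$ as the new time. The noise in the equation for
$\vp_x-\vp_0$ then does not depend on $\eta$. The drift is $2xf_\eta(\rho)$, where
$f_\eta=1/(L\alpha_\eta(t))$ for $t\ge t_*$, and $f_\eta=0$ at earlier times.

At fixed $\rho$ we have $\partial_\eta t=O(t^{1/2})$ and
$\partial_\eta f_\eta=O(t^{1/2}/L)$. The initial value of $\rho$ moves by
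$O(|\eta|t_*^{-1/2})$. Hence $\|f_\eta-f_0\|_{L^1}\le C|\eta|L^{-1/2}$. By the
comparison argument of \cite{VV}, two solutions with the same noise differ in
$L^1$ by at most $2|x|\,\|f_\eta-f_0\|_{L^1}$. Since $\cG_0$ is Lipschitz,
$|B_L(G)|\le CL^{-1/2}$.

All estimates are uniform in $\mu$ and $G$, and locally uniform in $\kappa$.
Theorem \ref{main} follows from \eqref{modeone} and \eqref{expansion} when
$\delta$ is small enough. \qed

\section{Proof of Theorem \ref{lower}}

\subsection{The mean number of eigenvalues}

Let $\gamma<1$, and choose $\delta$ so small that the errors in
\eqref{expansion} are $o(L^{-\gamma})$. Take $G=N(y)$ and $\mu=\delta_y$, with
$R\geq|y|$. Apart from the truncation at $L^2$,
\[
G_0^\circ=\frac{\vp_y-\vp_{-R}}{2\pi},\qquad
G_1^\circ=\frac{e^{i\vp_y}-e^{i\vp_{-R}}}{2\pi i}.
\]
The truncation has a negligible effect, because the coordinates of the diffusion
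are Gaussian with variance $O(\log L)$. Since $\Delta$ annihilates linear
functions, $B_L(G)$ is negligible. The Gaussian law also gives
\[
u_1^0(t_*,0)=e^{2i\kappa(L''-t_*)}(L/t_*)^\lambda
\Big(\frac{e^{2iy}-e^{-2iR}}{2\pi i}+o(1)\Big).
\]
Insert this in \eqref{expansion}, and use Lemma \ref{onephase} and
$e^{2i\kappa L''}=e^{2i\kappa L}$. Subtracting the result for two values of $y$
gives the formula in (1). The lower bound on $d_L$ follows by choosing two
intervals in $[-R,R]$ for which the numbers $e^{2iy}-e^{2ix}$ are linearly
independent over $\R$.

\subsection{The gap probability}

Take $G=(1-N(R))_+$ and $\mu=\delta_R$. By \eqref{expansion}, part (2) holds with
$b_L=L^{1/2}B_L(G)\le C$, provided $\liminf b_L>0$.

Put $\psi=\vp_R-\vp_{-R}\ge0$. Then $G_0^\circ=(1-\psi/2\pi)_+$ is convex, and
$\Delta=4\sin^2(\psi/2)\partial_\psi^2$ on functions of $\psi$. The drift of
$\psi$ is constant. So $\partial_\psi^2u_0^0$ solves a homogeneous linear
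parabolic equation with nonnegative final data. By the Feynman--Kac formula it is
nonnegative, and so is the integrand of $B_L(G)$.

Let $U(s,\psi)=\E[(1-\psi_1/2\pi)_+\,|\,\psi_s=\psi]$, where
\[
d\psi_s=4R\,ds+4(\beta s)^{-1/2}\sin(\psi_s/2)\,dB_s
\]
and $B$ is a real Brownian motion. By interior parabolic regularity,
$u_0^0(sL,\psi)\to U(s,\psi)$ with two $\psi$-derivatives, locally uniformly in
$(0,1)\times(0,2\pi)$. Started from $0$ at time $0$, $\psi_s$ charges every open
subinterval of $(0,2\pi)$. By Fatou's lemma, it is enough to show that
$U(s,\cdot)$ is not affine on $(0,2\pi)$ when $s$ is close to $1$.

Start from $\psi_s=2\pi-y$. Then
\[
2\pi-\psi_1={\cal M}_1\Big(y-4R\int_s^1{\cal M}_r^{-1}dr\Big),
\]
where ${\cal M}$ is an exponential martingale with bounded coefficient and
${\cal M}_s=1$. Hence $U(s,2\pi-y)=o(y)$ as $y\downarrow0$. An affine function
with this property vanishes identically. But $U(s,0)\ge1-2R(1-s)/\pi>0$ for $s$
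close to $1$. This proves (2).

\subsection{The logarithmic term}

Let $n(\kappa)$ be the expected number of eigenvalues in $(-\infty,\kappa^2]$,
minus $\kappa L/\pi$. By Lemma \ref{onephase},
$n(\kappa)=\omega(\kappa)\log L/2\pi+O(1)$, locally uniformly. The choice
$G=N(R)$ shows that $d_L\ge n(\kappa+R/L)-n(\kappa-R/L)$. Integrating, we obtain
\[
\int_{\kappa_1}^{\kappa_2}d_L\,d\kappa\ge
\frac R{\pi L}\Big(\big(\omega(\kappa_2)-\omega(\kappa_1)\big)\log L-C\Big).
\]
Since $\omega$ is strictly increasing, this proves (3). \qed

\end{document}
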